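\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sss}{\Sigma^{\rm ss}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
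\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The Grothendieck resolution of a Kac--Moody group]
{The Grothendieck resolution of a Kac--Moody group and its Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any symmetrizable complex Kac--Moody group. In every Bruhat cell of $G$ we consider finite dimensional slices $\Sigma$ consisting of trace class elements. We construct a holomorphic Poisson structure on $\Sigma$ for which all highest weight characters are Casimir functions. Outside a proper analytic subset, the characters define a flat map from $\Sigma$ to the Weyl group quotient of the complexified Tits cone. We show that this map is locally a transversal pullback of the Steinberg map of a finite dimensional reductive group, and that it has a simultaneous resolution by holomorphic symplectic manifolds. This extends the Grothendieck resolution, with its Poisson geometry, to groups of indefinite type.
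\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a simply connected complex semisimple group $G$, the characters define the Steinberg map $G\to H/W$, and the Grothendieck resolution $G\times_BB\to G$ desingularizes all of its fibers at once \cite{Sl1}. Evens and Lu \cite{EL} placed this construction in Poisson geometry. They gave the two spaces compatible Poisson structures, and showed that each intersection of a Steinberg fiber with a Bruhat cell is thereby resolved by a regular Poisson manifold. Sevostyanov \cite{Se} constructed Poisson structures on transversal slices attached to elements of $W$.

It is an old problem to carry this picture over to Kac--Moody groups. Looijenga \cite{Lo1, Lo2} found that deformations of certain cusp singularities are governed by indefinite Weyl groups acting on complexified Tits cones, and Slodowy \cite{Sl2, Sl3} set out to find the group theory behind this. For affine groups the problem has been solved, because conjugacy classes in loop groups correspond to bundles on an elliptic curve \cite{BG, HS, BN, Da}. The relevant Poisson structures are then those of Feigin and Odesskii \cite{FO}.

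No such dictionary exists in indefinite type. There Slodowy defined an adjoint quotient \cite{Sl3}, trace class elements were studied by Br\"uchert \cite{Br} and Mokler \cite{Mo}, and Mokler proved that the characters are analytic near a point of the Steinberg cross-section. To our knowledge, neither a simultaneous resolution nor a compatible Poisson structure has been constructed. The usual definition fails at the outset. If $\ell(w^k)=k\ell(w)>0$ for all $k\geq1$, then no element of $BwB$ fixes a point of $G/B$, so $G\times_BB\to G$ misses this cell.

In this paper $G$ is an arbitrary symmetrizable Kac--Moody group and $w\in W$ is arbitrary. Let $U_w=U\cap \dot wU_-\dot w^{-1}$, let $\fc$ be a complement to $(1-w)\h$ in $\h$, and let $b\in U$ and $h\in H$. Set
\[
g(m)=u\,\dot w\,e^c\,b\,h\in BwB,\qquad m=(u,c)\in U_w\times\fc .
\]
Every element of $BwB$ lies on such a slice. Let $\Sigma$ be a bounded domain in $U_w\times\fc$, and assume that $|\alpha_i(h)|$ is large enough, in terms of $w,b,\fc$ and $\Sigma$, for all simple roots $\alpha_i$. Then $g(m)$ is of trace class on the Hilbert completion $\cH_\lambda$ of each irreducible integrable highest weight module, so the characters $\chi_\lambda(m)=\tr(g(m),\cH_\lambda)$ are holomorphic on $\Sigma$. We call their common level sets {\it Steinberg fibers}. Our first result is Theorem \ref{th-poisson}:

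\smallskip
1) $\Sigma$ carries a holomorphic Poisson structure $\pi$, and every $\chi_\lambda$ is a Casimir function.
\smallskip

Call $m$ {\it semistable} if $g(m)$ has a nonzero eigenvalue in each fundamental representation. These points form the complement $\Sss$ of a proper analytic subset of $\Sigma$. Let $\cT\subset H$ be the set of $t$ such that $\log|t|$ lies in the interior of the Tits cone. In Theorem \ref{th-steinberg}, Theorem \ref{th-leaves} and Corollary \ref{co-fibers} we prove that

\smallskip
2) there is a flat holomorphic map $\tau:\Sss\to\cT/W$ such that $g(m)$ and $\tau(m)$ have the same nonzero eigenvalues on every $\cH_\lambda$. Its fibers $F_t$ are the Steinberg fibers in $\Sss$. They are normal, with rational singularities, of dimension $\ell(w)-\rk(1-w)$;

3) near each point of $\Sss$, the map $\tau$ is the Steinberg map of a finite dimensional Levi subgroup $L$, composed with a map $f$ to $L$ that is transversal to all conjugacy classes. The symplectic leaves of $\pi$ are locally the preimages under $f$ of conjugacy classes.
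\smallskip

In \S\ref{sec-resolution} we replace the points of $G/B$ by flags of eigenvectors in the spaces $\cH_\lambda$. This yields our main results, Theorems \ref{th-resolution} and \ref{th-Pi}:

\smallskip
4) $\tau$ has a simultaneous resolution
\[
\begin{array}{ccc}
X&\stackrel{\mu}{\longrightarrow}&\Sss\\
{\scriptstyle\tilde\tau}\big\downarrow&&\big\downarrow{\scriptstyle\tau}\\
\cT&\longrightarrow&\cT/W;
\end{array}
\]

5) $X$ has a unique Poisson structure $\Pi$ for which $\mu$ is Poisson. It is symplectic on each fiber $X_t$ of $\tilde\tau$, so $\mu:X_t\to F_t$ is a symplectic resolution for every $t\in\cT$.
\smallskip

The formula for $\pi$ is that of the Cartan--Dirac structure \cite{AMM, SW} pulled back to a slice, as in the work of B\u alibanu \cite{Ba} on Steinberg slices in finite type. In our setting it requires solving an infinite linear system in a completion of $\g$. The Levi subgroup in 3) is recovered from the eigenvalues of largest modulus by Tannaka duality, a tool used for loop groups in \cite{BG}. The link between the two constructions is the Casimir tensor, which embeds the Lie algebra of $L$ in the completion of $\g$. The estimates needed for all this are collected in \S\ref{appendix}, the Appendix.

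We do not resolve the fibers outside $\Sss$. Even in affine type, what is available there is only a simultaneous log resolution \cite{Da}. For these fibers we prove 1) and Corollary \ref{co-smooth}.

\subsection{Notation}
Let $\g=\n_-\oplus\h\oplus\n$ be the Kac--Moody algebra of a symmetrizable generalized Cartan matrix of size $n$, with standard invariant form $\la\,,\ra$, and let $r=\dim\h$. Our general references are \cite{Kac, Ku}. Fix a lattice $P\subset\h^*$ containing the roots, with a basis $\omega_1,\dots,\omega_r$ such that $\omega_i(\alpha_j^\vee)=\delta_{ij}$. Let $G$ be the minimal Kac--Moody group with torus $H=\Hom(P,\C^*)$ and Borel subgroups $B=HU$ and $B_-=HU_-$.

For $\lambda$ in the set $P_+$ of dominant weights, $V(\lambda)$ is the irreducible module with highest weight $\lambda$. A vector of weight $\lambda-\beta$ has {\it depth} equal to the height of $\beta$, and $D$ is the operator that multiplies it by its depth. The contravariant Hermitian forms on $V(\lambda)$, $\n$ and $\n_-$ are positive definite \cite[Theorem 11.7]{Kac}, and $\cH_\lambda$ is the completion of $V(\lambda)$. Choose any Hermitian norm on $\h$.

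Grade $\g=\bigoplus\g_d$ by height. We identify $\bar\g=\prod\g_d$ with $\g^*$, so $G$ acts on it, and write $\xi=\xi_-+\xi_0+\xi_+$ according to $\bar\g=\bar\n_-\oplus\h\oplus\bar\n$. For $R\geq1$, let $\g(R)\subset\bar\g$ be the Banach space with norm $\sum_dR^{|d|}\|\xi_d\|$.

For $J\subset\{1,\dots,n\}$, let $W_J$, $Q_J$ and $\fl_J\supset\h$ be the associated Weyl group, root lattice and Levi subalgebra. Let $V_J(\lambda)\subset V(\lambda)$ be the irreducible $\fl_J$-module spanned by the weights in $\lambda-Q_J$. If $J$ is of finite type, $\fl_J$ is the Lie algebra of a reductive subgroup $L_J$ with simply connected derived group.

For $t\in H$ put $J(t)=\{i:|\alpha_i(t)|=1\}$. Let $\cT_+$ be the set of $t$ such that $|\alpha_i(t)|\geq1$ for all $i$ and $J(t)$ is of finite type. Then $\cT=W\cT_+$. For $J$ of finite type, the set
\[
\cT_J=W_J\cdot\{t\in\cT_+: J(t)\subset J\}
\]
is open, and it is disjoint from its translates by $W\setminus W_J$. Thus the open subsets $\cT_J/W_J$ of the manifolds $H/W_J$ cover $\cT/W$.

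\section{The Poisson structure $\pi$ on $\Sigma$}\label{sec-pi}

\subsection{The slices}
Fix $w$, $\dot w$, $b$ and $\fc$ as in the Introduction, and let $\n_w$ be the Lie algebra of $U_w$. For $m=(u,c)\in M=U_w\times\fc$, put
\[
\gamma=u\,\dot w\,e^c\,b,\qquad g=\gamma h,\qquad z_i=\alpha_i(h)^{-1},\qquad |z|=\max_i|z_i| .
\]
Let $\Sigma\subset M$ be nonempty, open, connected and relatively compact, and let $K$ be a compact neighborhood of its closure. We have $\dim\Sigma=r+\ell(w)-\rk(1-w)$. The form $\vartheta=dg\,g^{-1}$ identifies $T_mM$ with
\[
\fs_m=\Ad_u(\n_w\oplus w\fc)\subset\fb=\h\oplus\n .
\]

\begin{notation}\label{no-constants}
By Corollary \ref{co-estimates} in the Appendix, we can choose $R\geq2$ and $R_1\geq\max(R,n)$ such that $\Ad_\gamma^{\pm1}$ maps $\g(R)$ to $\g(2)$ and $\g(R_1)$ to $\g(R)$, boundedly for $m\in K$. Put $R_2=4R_1$. We take $|z|$ so small that $R_2^DgR_2^D$ is of trace class on every $\cH_\lambda$ for $m\in K$. The bound on $|z|$ is lowered in Propositions \ref{pr-solve} and \ref{pr-corank} and in Lemma \ref{le-ss}, and it depends only on $w,b,\fc,\Sigma$.
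\end{notation}

\subsection{Definition of $\pi$}
For $\varphi\in\fs_m^*$, consider the following equations on a pair $(\xi,\eta)\in\bar\g\times\bar\g$:
\begin{equation}\label{eq-open}
\xi-\Ad_\gamma\eta\in\fs_m,\qquad \tfrac12\la\xi+\Ad_\gamma\eta,\,\cdot\,\ra|_{\fs_m}=\varphi,\qquad \xi_0=\eta_0 .
\end{equation}

\begin{lemma}\label{le-open}
Given $a_+\in\bar\n$ and $a_-\in\bar\n_-$, the system \eqref{eq-open} has a unique solution with $\xi_+=a_+$ and $\eta_-=a_-$. If $a_\pm=0$, then $\xi,\eta\in\g$. There is an $R'$ such that the solution map is bounded from $a_\pm\in\g(R')$ and $\varphi$ to $\g(R)^2$, and holomorphic in $m\in K$.
\end{lemma}

\begin{proof}
Put $\xi'=\Ad_u^{-1}\xi$ and $\eta'=\Ad_{\dot we^cb}\eta$, and view $\varphi$ as a functional on $\n_w\oplus w\fc$. The first two equations say that $\xi'-\eta'$ lies in this space and that $\frac12(\xi'+\eta')$ restricts to $\varphi$ on it. In particular $\xi'_\alpha=\eta'_\alpha$ unless $\alpha$ is a root of $\n_w$. We use that $U$ preserves $\bar\n$ and acts trivially on $(\h\oplus\bar\n)/\bar\n$.

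First, $\eta_-$ determines $\eta'_0-w\eta_0$ and the components $\eta'_\alpha$ with $w^{-1}\alpha<0$. The restriction of $\varphi$ to $\n_w$ determines $\xi'_\alpha=\eta'_\alpha$ when $\alpha<0$ and $w^{-1}\alpha>0$. So $\xi'_-$ is known, and with it $\xi_-$ and $\xi_0-\xi_0'$.

Next let $x=\xi_0=\eta_0$. The Cartan components of the equations prescribe $(1-w)x$ modulo $w\fc$ and the functional $\la(1+w)x,\cdot\,\ra$ on $w\fc$. These are $r$ linear conditions, and $w\fc$ is a complement to $(1-w)\h$. A solution of the homogeneous system therefore satisfies $wx=x$. It is then orthogonal to both $(1-w)\h$ and $w\fc$, so it is zero. Hence $x$ is uniquely determined.

Finally $\xi_+=a_+$ determines $\xi$, hence $\xi'$, hence the remaining components of $\eta'$. Each equation has been used exactly once, so the solution exists and is unique. It is built from $\Ad_u^{\pm1}$, $\Ad_\gamma^{\pm1}$, projections onto sums of root spaces, and finite dimensional maps. The other assertions follow from Corollary \ref{co-estimates}.
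\end{proof}

For $z\in\C^n$, let $Z$ multiply $\g_{\pm\alpha}$ by $\prod z_i^{k_i}$, where $\alpha=\sum k_i\alpha_i>0$. We add to \eqref{eq-open} the equations
\begin{equation}\label{eq-closed}
\xi_+=Z\eta_+,\qquad \eta_-=Z\xi_- .
\end{equation}

\begin{proposition}\label{pr-solve}
For $|z|$ small and $m\in K$, the system \eqref{eq-open}, \eqref{eq-closed} has a unique solution in $\g(R)^2$. It is linear in $\varphi$ and holomorphic in $(m,z)$, also where some $z_i$ vanish.
\end{proposition}

\begin{proof}
On $\bar\n\oplus\bar\n_-$, the map $Z:\g(R)\to\g(R')$ has norm at most $|z|R'/R$ once this number is less than $1$. By Lemma \ref{le-open}, the solutions correspond to fixed points of the affine map $(a_+,a_-)\mapsto(Z\eta_+,Z\xi_-)$ in $\g(R')$. For small $|z|$ this map is a contraction.
\end{proof}

Define $\tilde\pi_z:T_m^*M\to T_mM=\fs_m$ by $\tilde\pi_z(\varphi)=\xi-\Ad_\gamma\eta$. When $z$ comes from $h\in H$ we write $\tilde\pi$. In this case $\xi_0=\eta_0$ and \eqref{eq-closed} together say that $\eta=\Ad_h\xi$. Let
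\[
\fd=\{\xi\in\g(R):\Ad_h\xi\in\g(R)\},
\]
a Banach space in which $\g$ is dense. For $\xi\in\fd$ write $\xi^g=\Ad_g\xi\in\g(2)$. Thus, for each $\varphi$, there is a unique $\xi_\varphi\in\fd$ with
\begin{equation}\label{eq-pi}
\tilde\pi(\varphi)=\xi_\varphi-\xi_\varphi^g\in\fs_m,\qquad \varphi=\tfrac12\la\xi_\varphi+\xi_\varphi^g,\,\cdot\,\ra|_{\fs_m}.
\end{equation}
By uniqueness, $\varphi\mapsto\xi_\varphi$ is an isomorphism
\begin{equation}\label{eq-kernel}
\ker\tilde\pi\cong\{\xi\in\fd:\xi^g=\xi\}.
\end{equation}

\begin{theorem}\label{th-poisson}
The formula $\pi(\varphi_1,\varphi_2)=\varphi_2(\tilde\pi\varphi_1)$ defines a holomorphic Poisson structure on $\Sigma$, and every $\chi_\lambda$ is a Casimir function.
\end{theorem}

\begin{proof}
By Lemma \ref{le-poly}, the form $\la\,,\ra$ and the alternating form $\Theta(\xi,\eta,\zeta)=\la[\xi,\eta],\zeta\ra$ are continuous on $\g(2)$. By density they are preserved by $\Ad_g$ on $\fd$. Hence
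\[
\beta(\xi,\eta):=\tfrac12\la\xi+\xi^g,\eta-\eta^g\ra=\tfrac12\big(\la\xi^g,\eta\ra-\la\xi,\eta^g\ra\big)
\]
is skew, and so is $\pi(\varphi_1,\varphi_2)=\beta(\xi_{\varphi_2},\xi_{\varphi_1})$.

Let $\phi_1,\phi_2,\phi_3$ be local functions. Put $\xi_i=\xi_{d\phi_i}$ and $v_i=\xi_i-\xi_i^g$, and let $\xi_{ij}\in\fd$ be the derivative of $\xi_j$ along the vector field $v_i$. The derivative of $\xi_j^g$ along $v_i$ is $\xi_{ij}^g+[v_i,\xi_j^g]$. Since all $v_i$ lie in $\fb$, we have $\Theta(v_1,v_2,v_3)=0$.

The form $d\phi_3=\frac12\la\xi_3+\xi_3^g,\vartheta\ra$ is closed, and $d\vartheta(v_1,v_2)=[v_1,v_2]$. Evaluating its differential on $(v_1,v_2)$ gives
\begin{equation}\label{eq-closedform}
\beta(\xi_{13},\xi_2)-\beta(\xi_{23},\xi_1)=-\tfrac12\Theta(v_1,v_2,v_3)=0 .
\end{equation}
Differentiating $\{\phi_2,\phi_3\}=\beta(\xi_3,\xi_2)$ along $v_1$ gives
\[
\{\phi_1,\{\phi_2,\phi_3\}\}=\beta(\xi_{13},\xi_2)-\beta(\xi_{12},\xi_3)
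-\tfrac12\big(\Theta(v_1,\xi_2,\xi_3^g)+\Theta(v_1,\xi_2^g,\xi_3)\big).
\]
In the cyclic sum the $\beta$-terms cancel by \eqref{eq-closedform}. Let $S_k$ be the sum of the three terms obtained from $\Theta(\xi_1,\xi_2,\xi_3)$ by applying $\Ad_g$ to exactly $k$ arguments. The $\Theta$-terms add up to $S_2-S_1$, which equals $\Theta(v_1,v_2,v_3)=0$. This proves the Jacobi identity.

Finally, $d\chi_\lambda(v)=\tr(vg)$ for $v\in\fs_m$. The functional $y\mapsto\tr(yg)$ is continuous on $\g(2)$, by Lemma \ref{le-poly} and Notation \ref{no-constants}. For $y\in\g$ we have $\tr(y^gg)=\tr(gy)=\tr(yg)$. By density the functional kills $\xi-\xi^g$ for all $\xi\in\fd$, so $d\chi_\lambda$ kills the image of $\tilde\pi$.
\end{proof}

\subsection{The generic rank of $\pi$}
At $z=0$ the corank is governed by the cells $B_-\sigma B$, much as in \cite[\S2]{EL}.

\begin{proposition}\label{pr-corank}
For $|z|$ small, the set of $m\in\Sigma$ with $\dim\ker\tilde\pi>r$ has codimension at least $2$.
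\end{proposition}

\begin{proof}
By Lemma \ref{le-open}, $\ker\tilde\pi_0$ is isomorphic to the space of pairs $\xi\in\fb_-$, $\eta\in\fb$ with $\xi=\Ad_\gamma\eta$ and $\xi_0=\eta_0$. If $\gamma\in B_-\sigma B$, this space is isomorphic to
\[
\{\zeta\in\fb_-\cap\sigma\fb:\ \sigma\zeta_0=\zeta_0\},
\]
which has dimension $\ell(\sigma)+\dim\ker(1-\sigma)$. This equals $r$ when $\ell(\sigma)\leq1$. The intersection of $B_-\sigma B/B$ with $BwB/B\cong U_w$ is empty unless $\sigma\leq w$, and then it has codimension $\ell(\sigma)$ \cite[Chapter 7]{Ku}.

So the analytic set $\{(m,z):\dim\ker\tilde\pi_z>r\}$ has a fiber of codimension at least $2$ over $z=0$. The claim follows from upper semicontinuity of fiber dimension and compactness of $\overline\Sigma$.
\end{proof}

\begin{corollary}\label{co-smooth}
On the open set where $d\chi_{\omega_1},\dots,d\chi_{\omega_r}$ are independent, the common level sets of $\chi_{\omega_1},\dots,\chi_{\omega_r}$ are symplectic.
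\end{corollary}

\begin{proof}
On this set $\pi$ is a bivector along the level sets. It is nondegenerate outside codimension $2$, and its degeneracy locus is the zero set of a determinant. That locus is therefore empty.
\end{proof}

\section{Steinberg fibers in $\Sigma$}\label{sec-fibers}

We use the standard spectral theory of compact operators \cite{Si}. Eigenvalues are counted with algebraic multiplicity, and those of largest modulus are called {\it leading}. A tensor product of modules $V(\lambda)$ is an orthogonal direct sum of modules $V(\nu)$. So the Hilbert tensor product is an orthogonal sum of spaces $\cH_\nu$, compatibly with the action of $g$.

\subsection{Semistable points}

\begin{lemma}\label{le-ss}
For $|z|$ small, $\Sigma\setminus\Sss$ is a proper analytic subset of $\Sigma$.
\end{lemma}

\begin{proof}
The operator $g$ has no nonzero eigenvalue on $\cH_{\omega_i}$ exactly when $\tr g^k=0$ for all $k\geq1$. This is an analytic condition. As $z\to0$, the function $\chi_{\omega_i}/\omega_i(h)$ tends to the highest weight matrix coefficient of $\gamma$. That coefficient is nonzero when $\gamma\in B_-B$, which holds for generic $m$.
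\end{proof}

\subsection{Reduction to a Levi subgroup}
Fix $m_0\in\Sss$, and let $\sr(\lambda)$ be the spectral radius of $g(m_0)$ on $\cH_\lambda$. When $\sr(\lambda)>0$, let $E_\lambda$ be the sum of the generalized eigenspaces for the leading eigenvalues. It is finite dimensional. For $m$ near $m_0$, the Riesz projection continues it to a holomorphic family of $g(m)$-invariant subspaces $E_\lambda(m)$.

\begin{proposition}\label{pr-levi}
All $\sr(\lambda)$ are positive. There are a subset $J$ of finite type, a holomorphic germ $f:(\Sigma,m_0)\to L=L_J$, and holomorphic germs of isomorphisms $\iota_\lambda:V_J(\lambda)\to E_\lambda(m)$ for $\lambda\in P_+$, such that

1) $g\,\iota_\lambda=\iota_\lambda f$;

2) if $\phi:V(\nu)\to V(\lambda)\otimes V(\lambda')$ is a homomorphism with $\lambda+\lambda'-\nu\in Q_J$, then $\phi\,\iota_\nu=(\iota_\lambda\otimes\iota_{\lambda'})\,\phi|_{V_J(\nu)}$;

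3) the semisimple part of $f(m_0)$ is conjugate in $L$ to an element $t\in\cT_+$ with $J(t)=J$.
\end{proposition}

\begin{proof}
{\it Step 1: $\sr(\lambda+\lambda')=\sr(\lambda)\sr(\lambda')$.} The inequality $\leq$ holds because $V(\lambda+\lambda')$ is a summand of $V(\lambda)\otimes V(\lambda')$. For the converse, take eigenvectors $v\in\cH_\lambda$ and $v'\in\cH_{\lambda'}$ with leading eigenvalues. It suffices to show that the projection of $v\otimes v'$ to $\cH_{\lambda+\lambda'}$ is nonzero.

The contravariant bilinear forms embed each $V(\lambda)$ in the graded dual of the enveloping algebra of $\n_-$, which is a polynomial ring. Under these embeddings the projection becomes multiplication. So the product of the lowest depth components of $v$ and $v'$ is nonzero, as required.

By semistability we can therefore write $\sr(\lambda)=e^{\lambda(x)}$ with $x$ in the real form of $\h$. Since $V(2\omega_i-\alpha_i)$ is a summand of $V(\omega_i)^{\otimes2}$, we have $\alpha_i(x)\geq0$. Let $J=\{i:\alpha_i(x)=0\}$.

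{\it Step 2: $J$ is of finite type.} Let $\lambda=\lambda_1+\dots+\lambda_k$ with $\lambda_i\in P_+$. A summand $V(\nu)$ of $\bigotimes V(\lambda_i)$ has $\sr(\nu)=\sr(\lambda)$ if and only if $\lambda-\nu\in Q_J$. The highest weight vectors of these summands are exactly the highest weight vectors for $\fl_J$ in $\bigotimes V_J(\lambda_i)$. Computing the leading spectral subspace of the tensor product in two ways, we get
\begin{equation}\label{eq-tensor}
E_{\lambda_1}\otimes\dots\otimes E_{\lambda_k}=\bigoplus_\nu\Hom_{\fl_J}\Big(V_J(\nu),\bigotimes_iV_J(\lambda_i)\Big)\otimes E_\nu .
\end{equation}
This identification is compatible with permuting and regrouping the factors. Since every $E_\nu$ is nonzero, $\wedge^kE_\lambda\neq0$ if and only if $\wedge^kV_J(\lambda)\neq0$. Hence $\dim V_J(\lambda)=\dim E_\lambda<\infty$. Taking $\lambda$ regular shows that $W_J$ is finite.

{\it Step 3: construction of $f$.} Let $\mathcal O$ be the ring of holomorphic germs at $m_0$, and regard the families $E_\lambda(m)$ as free $\mathcal O$-modules. Equation \eqref{eq-tensor} holds over $\mathcal O$, because both sides are continued by the same Riesz projection.

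The representations of $L$ whose highest weights all lie in $P_+$ form a category closed under tensor products. By \eqref{eq-tensor},
\[
V\longmapsto E(V)=\bigoplus_\lambda\Hom_L(V_J(\lambda),V)\otimes E_\lambda
\]
is an exact symmetric tensor functor from this category to free $\mathcal O$-modules, and $g$ is a tensor automorphism of it.

Let $\kappa=\sum_{i\leq n,\,i\notin J}\omega_i$. This is a character of $L$, and $E_\kappa$ has rank one. Any representation of $L$ lies in our category after a twist by a large power of $\kappa$. So $E(V)=E(V\otimes\kappa^N)\otimes E_\kappa^{-N}$ extends $E$ to a fiber functor on all representations of $L$. By \cite[Theorem 3.2]{DM}, the tensor isomorphisms from the standard fiber functor to $E$ form an $L$-torsor over $\mathcal O$. This torsor is trivial, since $\mathcal O$ is strictly henselian.

A trivialization gives the maps $\iota_\lambda$ and turns $g$ into an element $f\in L(\mathcal O)$. This proves 1) and 2). If $t\in H$ is conjugate to the semisimple part of $f(m_0)$, then $|\lambda(t)|=\sr(\lambda)$ for all $\lambda$. So $\log|t|=x$, which proves 3).
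\end{proof}

\subsection{The Steinberg map}
The leading eigenvalues of $g(m_0)$ on the spaces $\cH_{\omega_i}$ determine $x$, $J$, and the traces of $t$ on the modules $V_J(\omega_i)$. So they determine $W_Jt$. Define $\tau(m_0)=Wt\in\cT/W$, and write $F_t=\tau^{-1}(Wt)$.

\begin{theorem}\label{th-steinberg}
1) For $m\in F_t$ and $\lambda\in P_+$, the nonzero eigenvalues of $g(m)$ on $\cH_\lambda$ are the numbers $\nu(t)$, with $\nu$ running over the weights of $V(\lambda)$ with multiplicity. In particular $\chi_\lambda(m)=\sum_\nu\dim V(\lambda)_\nu\,\nu(t)$, and this series converges absolutely.

2) The nonempty sets $F_t$ are exactly the Steinberg fibers that meet $\Sss$.

3) Near $m_0$, the map $\tau$ is the composition of $f$ with the Steinberg map $L\to H/W_J$. In particular $\tau$ is holomorphic.
\end{theorem}

\begin{proof}
1) We may take $t$ as in Proposition \ref{pr-levi}. Since $J(t)$ is of finite type, $t$ acts compactly on every $\cH_\nu$. Its leading eigenvalues are its eigenvalues on $V_J(\nu)$, so they are the leading eigenvalues of $g$. Decomposing exterior powers into irreducible modules, we see that $g$ and $t$ have the same leading eigenvalues on every $\wedge^k\cH_\lambda$.

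This determines all eigenvalues. List those of $g$ as $\zeta_1,\zeta_2,\dots$ by decreasing modulus. The spectral radius on $\wedge^k$ is $|\zeta_1\cdots\zeta_k|$, which gives the moduli. If $k=0$ or $|\zeta_k|>|\zeta_{k+1}|$, the leading eigenvalues on $\wedge^{k+1}$ are the products $\zeta_1\cdots\zeta_k\zeta_j$ with $|\zeta_j|=|\zeta_{k+1}|$. Induction on $k$ proves the first claim, and Lidskii's theorem gives the second.

2) By 1), all characters are constant on $F_t$. Conversely, the characters determine the traces on all $\wedge^k\cH_\lambda$. They therefore determine the Fredholm determinants, and so the nonzero eigenvalues. These determine whether a point is semistable, and if so its image under $\tau$.

3) For $m$ near $m_0$, the semisimple part of $f(m)$ is conjugate to some $t'\in\cT_+$ with $J(t')\subset J$. The leading eigenvalues of $g(m)$ on $\cH_{\omega_i}$ occur in $E_{\omega_i}(m)$, so they are those of $t'$ on $V_{J(t')}(\omega_i)$. Hence $\tau(m)=Wt'$.
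\end{proof}

\section{Symplectic leaves of $\pi$}\label{sec-leaves}

Keep $m_0$, $J$, $L$ and $f$ as in Proposition \ref{pr-levi}, and write $\fl=\fl_J$. Let $\cU$ be a connected neighborhood of $m_0$ on which the proposition holds for the weights $\omega_i$ and for the highest weights of all $V_J(\omega_i)\otimes V_J(\omega_j)$. Shrink it so that Theorem \ref{th-steinberg} 3) holds on $\cU$, with values in $\cT_J/W_J$.

\subsection{An embedding of $\fl$ in $\fd$}
Let $E=\bigoplus_{i=1}^rV_J(\omega_i)$, a faithful representation of $L$, and let $\cH=\bigoplus_{i=1}^r\cH_{\omega_i}$. Put $\iota=\bigoplus\iota_{\omega_i}:E\to\cH$. Let $\iota':\cH\to E$ be the map for which $\iota\iota'$ is the Riesz projection. Then $\iota'\iota=1$, $g\iota=\iota f$ and $\iota'g=f\iota'$. It follows that $R_2^D\iota$ and $\iota'R_2^D$ are bounded. By Lemma \ref{le-poly}, locally uniformly on $\cU$,
\begin{equation}\label{eq-decay}
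\|\iota'y\iota\|\leq C(2R_1)^{-|d|}\|y\|,\qquad y\in\g_d .
\end{equation}
Choose an $L$-equivariant projection $\pr:\mathrm{End}(E)\to\fl$. Define $p:\g(1)\to\fl$ and $j:\fl\to\bar\g$ by
\[
p(y)=\pr(\iota'y\iota),\qquad \la j(\zeta),y\ra=\la\zeta,p(y)\ra .
\]

\begin{lemma}\label{le-pj}
At every point of $\cU$,

1) $j(\fl)\subset\fd$, and $p(\xi^g)=\Ad_fp(\xi)$ and $j(\zeta)^g=j(\Ad_f\zeta)$ for $\xi\in\fd$ and $\zeta\in\fl$;

2) $df(v)f^{-1}\equiv p(v)$ modulo $(1-\Ad_f)\fl$, for $v\in\fs_m$;

3) $pj$ is the identity of $\fl$.
\end{lemma}

\begin{proof}
1) For $y\in\g$, the identity $y^gg=gy$ gives $\iota'y^g\iota=f(\iota'y\iota)f^{-1}$. The formula for $p$ follows by density, and the formula for $j$ by duality. By \eqref{eq-decay}, $j(\fl)\subset\g(R_1)$. So $\Ad_hj(\zeta)=\Ad_\gamma^{-1}j(\Ad_f\zeta)$ lies in $\g(R)$.

2) Differentiate $f=\iota'g\iota$, and put $A=\iota'd\iota(v)=-d\iota'(v)\iota$. This gives $df(v)f^{-1}=\iota'v\iota-A+fAf^{-1}$. Now apply $\pr$.

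3) Let $\Omega=\sum y_a\otimes y^a$ be the Casimir tensor of $\g$, with $\{y_a\}$ and $\{y^a\}$ dual homogeneous bases, orthonormal outside $\h$. Let $\Omega_\fl$ be the Casimir tensor of $\fl$. On a summand $V(\nu)$ of $V(\omega_i)\otimes V(\omega_j)$, the operator $\Omega$ is a scalar. Suppose that $\omega_i+\omega_j-\nu\in Q_J$. The positive root vectors outside $\fl$ kill $V_J(\omega_i)$ and $V_J(\omega_j)$, so this scalar is the one by which $\Omega_\fl$ acts on $V_J(\nu)$. By Proposition \ref{pr-levi} 2), the following operators on $E\otimes E$ agree:
\[
\Omega_\fl=(\iota'\otimes\iota')\,\Omega\,(\iota\otimes\iota)=\sum_a\iota'y_a\iota\otimes\iota'y^a\iota .
\]
The expansion by depth and by $a$ converges absolutely, by Lemma \ref{le-poly} and the bound $\dim\g_d\leq n^{|d|}$ for $d\neq0$. Applying $\pr\otimes\pr$ gives $\Omega_\fl=\sum p(y_a)\otimes p(y^a)$. Hence $pj(\zeta)=\sum\la\zeta,p(y_a)\ra\,p(y^a)=\zeta$.
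\end{proof}

\subsection{Leaves and conjugacy classes}

\begin{theorem}\label{th-leaves}
1) The map $f:\cU\to L$ is transversal to every conjugacy class of $L$.

2) The symplectic leaves of $\pi|_\cU$ are the connected components of the sets $f^{-1}(O)$, where $O$ is a conjugacy class of $L$.
\end{theorem}

\begin{proof}
1) By Lemma \ref{le-pj} 2), we must show that the map
\begin{equation}\label{eq-surj}
\fs_m\oplus\fl\longrightarrow\fl,\qquad(v,\zeta)\longmapsto p(v)-(1-\Ad_f)\zeta
\end{equation}
is onto. Suppose that $\zeta\in\fl$ is orthogonal to its image. Then $\Ad_f\zeta=\zeta$, so $\xi=j(\zeta)\in\fd$ satisfies $\xi^g=\xi$. Also $\la\xi,v\ra=\la\zeta,p(v)\ra=0$ for all $v\in\fs_m$. Thus $\xi$ solves \eqref{eq-pi} with $\varphi=0$, and uniqueness gives $\xi=0$. Hence $\zeta=p(\xi)=0$.

2) By 1), the kernels of \eqref{eq-surj} form a holomorphic vector bundle $\mathcal A$ of rank $\dim\Sigma$ on $\cU$. By Lemma \ref{le-pj} 1), we have a bundle map
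\[
\Psi:T^*\cU\longrightarrow\mathcal A,\qquad\varphi\longmapsto\big(\tilde\pi(\varphi),\,p(\xi_\varphi)\big).
\]
Suppose that $\Psi(\varphi)=0$ for some $\varphi\neq0$ at $m$. Then $\xi_\varphi$ is a nonzero $\Ad_g$-fixed element of $\ker p$. The fixed space of $\Ad_g$ also contains the image under $j$ of the centralizer of $f(m)$ in $\fl$. This image has dimension at least $r$, and $p$ is injective on it. So $\dim\ker\tilde\pi>r$ at $m$, by \eqref{eq-kernel}.

By Proposition \ref{pr-corank}, $\det\Psi$ therefore vanishes only in codimension at least $2$, and so it vanishes nowhere. Consequently the image of $\tilde\pi$ is $\{v:p(v)\in(1-\Ad_f)\fl\}$. By Lemma \ref{le-pj} 2), this is the tangent space to $f^{-1}(O)$.
\end{proof}

Part 1) says that
\begin{equation}\label{eq-submersion}
L\times\cU\longrightarrow L,\qquad(k,m)\longmapsto kf(m)k^{-1}
\end{equation}
is a submersion. The Steinberg map of $L$ is flat, it is smooth exactly at the regular elements, and its fibers are normal with rational singularities \cite{St, Sl1}. Pulling these properties back along \eqref{eq-submersion} gives the following.

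\begin{corollary}\label{co-fibers}
The map $\tau$ is flat, and it is smooth exactly where $f$ is regular in $L$. Each nonempty $F_t$ is normal, with rational singularities, of dimension $\ell(w)-\rk(1-w)$. Its smooth locus is symplectic.
\end{corollary}

\subsection{Singular fibers}
The next result shows that singular fibers do occur. Let $w_J$ be the longest element of $W_J$, and let $B_J=B\cap L_J$.

\begin{proposition}\label{pr-occur}
Let $J$ be of finite type, and let $w=w_Jw'$ with $\ell(w)=\ell(w_J)+\ell(w')$. Let $O$ be a unipotent class of $L_J$ that meets $B_Jw_JB_J$. Then $b$ and $\Sigma$ can be chosen so that, for suitable $h$ with $|z|$ arbitrarily small, some $m_0\in\Sss$ has $L=L_J$ and $f(m_0)\in c_0O$ with $c_0$ central in $L_J$.
\end{proposition}

\begin{proof}
Choose $y\in U_-\cap Bw'B$. Write $y=u_2\dot w'bh_0$ with $u_2\in U_{w'}$, $b\in U$ and $h_0\in H$, and take $\dot w=\dot w_J\dot w'$. For $u_1\in U\cap L_J$, the element
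\[
g=u_1\dot w_J\,y\,h_0^{-1}h
\]
lies on the slice and in $L_JU_-$. Its component in $L_J$ is $u_1u_0\dot w_Jh_0^{-1}h$, where $u_0\in U\cap L_J$ depends only on $y$. Let $\Sigma$ contain the point with $u_1=u_0^{-1}$.

The class $O$ contains an element $u'\dot w_Jh'$ with $u'\in U\cap L_J$ and $h'\in H$. Conjugate it by $k^{-1}$, where $k\in H$ and $|\alpha_i(k)|$ is large for $i\in J$. This makes $u'$ close to $1$ and $|\alpha_i(h')|$ large for $i\in J$. Now take $u_1=u'u_0^{-1}$ and $h=h_0h'c_0$, where $c_0$ is central in $L_J$ and $|\alpha_i(c_0)|$ is large for $i\notin J$.

Then the $L_J$-component of $g$ lies in $c_0O$. The operator $g$ is block triangular for the grading of $\cH_\lambda$ by the center of $L_J$, and $V_J(\lambda)$ is the block with the leading eigenvalues. The projections $E_\lambda\to V_J(\lambda)$ are therefore isomorphisms, compatible with tensor products. So $f(m_0)$ is conjugate to that component.
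\end{proof}

For example, if $J$ has type $A_2$, one may take for $O$ the class of transvections. The fiber $F_t$ then has a transversal singularity of type $A_2$.

\section{The Grothendieck resolution and its Poisson structure $\Pi$}\label{sec-resolution}

\subsection{The simultaneous resolution}
Let $Y=\Sss\times_{\cT/W}\cT$.

\begin{theorem}\label{th-resolution}
There are a complex manifold $X$ and a proper surjective holomorphic map $(\mu,\tilde\tau):X\to Y$ such that

1) $\tilde\tau:X\to\cT$ is a submersion;

2) for every $t\in\cT$, the map $\mu:X_t=\tilde\tau^{-1}(t)\to F_t$ is a desingularization;

3) for $t\in\cT_+$, the fiber $X_t$ is the set of tuples $(m,[v_1],\dots,[v_r])$ with $m\in F_t$ and $[v_i]\in\mathbb P(\cH_{\omega_i})$ such that
\begin{equation}\label{eq-flags}
g(m)v_i=\omega_i(t)v_i,\qquad v_i\otimes v_j\in\cH_{\omega_i+\omega_j}\qquad\mbox{for all }i,j .
\end{equation}
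\end{theorem}

\begin{proof}
{\it Local models.} A point of $Y$ can be written uniquely as $(m_0,\sigma t)$, where $t\in\cT_+$ and $\sigma$ is shortest in $\sigma W_J$, with $J=J(t)$. Take $f:\cU\to L$ as in \S\ref{sec-leaves}. Let $\tilde L$ be the variety of pairs $(l,B')$ with $B'$ a Borel subgroup of $L$ containing $l$, and let $\theta:\tilde L\to H$ be the natural map.

By Grothendieck's theorem \cite[\S4]{Sl1}, $\theta$ is smooth. The map $\tilde L\to L\times_{H/W_J}H$ is projective and surjective, it is an isomorphism over the regular elements, and it desingularizes each Steinberg fiber. Since \eqref{eq-submersion} is a submersion and $\tilde L\to L$ is equivariant, these properties pass to $\cU\times_L\tilde L$. Map this manifold to $Y$ by
\[
(m,l,B')\longmapsto(m,\,\sigma\theta(l,B')).
\]
This gives a proper modification of the open subset $Y\cap(\cU\times\sigma\cT_J)$, with properties 1) and 2).

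Suppose that $\sigma=1$. By Kostant's theorem \cite[\S10.1]{Ku}, lines $[v_i]\in\mathbb P(V_J(\omega_i))$ are fixed by a common Borel subgroup of $L$ exactly when $v_i\otimes v_j\in V_J(\omega_i+\omega_j)$ for all $i,j$. For $(m,t')$ near a point of $Y\cap(\cU\times\cT_J)$ whose second coordinate lies in $\cT_+$, every eigenvector in $\cH_{\omega_i}$ with eigenvalue $\omega_i(t')$ lies in $E_{\omega_i}(m)$. By Proposition \ref{pr-levi} 2), the model is therefore, near such a point, the space of all solutions of \eqref{eq-flags} with $t'$ in place of $t$. This description does not involve $J$ or $f$.

{\it Gluing.} Two modifications of the same space are isomorphic over it in at most one way. So it suffices to compare the model above, near any point $y_1$ of its domain, with the model attached to $y_1$.

Write $y_1=(m_1,\sigma\sigma_1t_1)$, where $t_1\in\cT_+$, $J_1=J(t_1)\subset J$, and $\sigma_1\in W_J$ is shortest in $\sigma_1W_{J_1}$. Then $\sigma\sigma_1$ is shortest in $\sigma\sigma_1W_{J_1}$. For $i\in J$, the reflection $s_i$ acts biregularly on the open subset $\{\alpha_i\circ\theta\neq1\}$ of $\tilde L$. It replaces $B'$ by the only other Borel subgroup that contains $l$ and lies in the minimal parabolic subgroup of type $i$ containing $B'$.

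Every positive root made negative by $\sigma_1$ lies outside $Q_{J_1}$, so it has absolute value greater than $1$ on $t_1$. A reduced word for $\sigma_1$ therefore gives an isomorphism over $L$ between neighborhoods of $\theta^{-1}(t_1)$ and $\theta^{-1}(\sigma_1t_1)$. So both models are, near $y_1$, the translate by $\sigma\sigma_1$ of the space \eqref{eq-flags} near $(m_1,t_1)$. The local models thus glue, and 3) holds by construction.
\end{proof}

\subsection{Poisson desingularization}

\begin{theorem}\label{th-Pi}
There is a unique holomorphic Poisson structure $\Pi$ on $X$ such that $\mu:(X,\Pi)\to(\Sss,\pi)$ is Poisson. Its symplectic leaves are the connected components of the fibers $X_t$. In particular, every $\mu:X_t\to F_t$ is a symplectic resolution.
\end{theorem}

\begin{proof}
Let $\Sigma^\circ\subset\Sss$ be the set where $\tau$ is smooth, and let $X^\circ=\mu^{-1}(\Sigma^\circ)$. Then $X^\circ\cong\Sigma^\circ\times_{\cT/W}\cT$. By Theorem \ref{th-leaves}, $\pi$ is a nondegenerate Poisson bivector along the fibers of $\tau$ on $\Sigma^\circ$. By base change it gives a nondegenerate Poisson bivector $\Pi$ along the fibers of $\tilde\tau$ on $X^\circ$.

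The complement of $X^\circ$ is nowhere dense in each $X_t$, and it misses $X_t$ when $t$ has trivial stabilizer in $W$. So it has codimension at least $2$ in $X$. By Hartogs' theorem, $\Pi$ extends to a section of $\wedge^2\ker d\tilde\tau$ on $X$. The extension is Poisson and $\mu$ is a Poisson map, by continuity. The top exterior power of $\Pi$ is a section of a line bundle that has no zeros on $X^\circ$, so it has no zeros at all. Uniqueness holds because $\mu$ is a local isomorphism on a dense open set.
\end{proof}

Thus $X_t\to F_t$ is a Poisson desingularization in the sense of \cite{EL}. The action of $W$ on $Y$ also induces an action on $X$ by bimeromorphic Poisson maps.

\begin{example}
If $w$ is a Coxeter element, then $\ell(w)=\rk(1-w)=n$. So $\pi=0$, and $\tau$ is a local isomorphism. This is a local form of Steinberg's cross-section theorem; compare \cite{Br, Mo}.

If $\ell(w)-\rk(1-w)=2$, the fibers $F_t$ are surfaces whose only singularities are rational double points, and $X$ resolves them simultaneously. For instance, let the Dynkin diagram be a tree of indefinite type with three arms attached to a node $0$, such as $E_{10}$. If $c_1,c_2,c_3$ are Coxeter elements of the arms, one may take $w=c_1s_0c_2s_0c_3s_0$.
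\end{example}

\section{Appendix}\label{appendix}

Here we prove the estimates used above. Bounds of the first kind go back to Kac and Peterson \cite{KP}, and bounds of the second kind underlie the work on trace class elements in \cite{Br, Mo}. Write $V(\lambda)_k$ for the subspace of depth $k$. It has dimension at most $n^k$, and the number of its weights is polynomial in $k$.

\subsection{The Lie algebra}

\begin{lemma}\label{le-poly}
There are constants $N$, $C$ and $C_\lambda$ such that, for $y\in\g_d$, $y'\in\g_{d'}$ and $v\in V(\lambda)_k$,
\[
\|yv\|\leq C_\lambda(1+k+|d|)^N\|y\|\,\|v\|,\qquad\|[y,y']\|\leq C(1+|d|+|d'|)^N\|y\|\,\|y'\| .
\]
\end{lemma}

\begin{proof}
Let $\rho=\omega_1+\dots+\omega_n$, and let $\{e_a\}$ be an orthonormal basis of $\n$ made of root vectors. For $v$ of weight $\nu$, the Casimir operator gives
\[
2\sum_a\|e_av\|^2=\big(\la\lambda+\rho,\lambda+\rho\ra-\la\nu+\rho,\nu+\rho\ra\big)\|v\|^2 .
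\]
This proves the first bound for $d>0$. The case $d<0$ follows by taking adjoints, and the case $d=0$ is clear.

Let $v_\rho$ be a unit highest weight vector of $V(\rho)$. For $\alpha>0$ and $y\in\g_{-\alpha}$ we have $\|yv_\rho\|^2=\la\rho,\alpha\ra\|y\|^2$. So for $d+d'<0$, the second bound follows by applying the first to $[y,y']v_\rho$. The case $d+d'>0$ is symmetric. For $d+d'=0$, use that $\la[y,y'],x\ra=\alpha(x)\la y,y'\ra$ for $y\in\g_\alpha$, $y'\in\g_{-\alpha}$ and $x\in\h$.
\end{proof}

\subsection{The group}
Fix a norm on $\h^*$, and let $|\lambda|$ be $1$ plus the norm of $\lambda$.

\begin{lemma}\label{le-exp}
There is a constant $C$, independent of $\lambda$, with the following property. For $m\in K$, each of $\gamma^{\pm1}$ and $u^{\pm1}$ maps vectors of depth at most $k$ in $V(\lambda)$ to vectors of depth at most $C(k+|\lambda|)$, with norm at most $C^{k+|\lambda|}$. The same holds on $\g$, with $|d|$ as the depth and $1$ in place of $|\lambda|$.
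\end{lemma}

\begin{proof}
Bounds of this form are preserved under products. Each of the given elements is a product of a bounded number of factors, each lying in a fixed compact subset of $H$ or of the copy of $SL_2$ for a simple root $\alpha_i$. The claim is clear for factors in $H$.

A vector of weight $\nu$ and depth $k$ generates an $SL_2$-module whose highest weights are at most $\nu(\alpha_i^\vee)+2k\leq C'(k+|\lambda|)$. The subgroup $SU_2$ acts unitarily. So an element $a\in SL_2$ has norm at most $\|a\|^q$ on the isotypic component of highest weight $q$, and it changes depth there by at most $q$. This proves the claim for $V(\lambda)$.

On $\g$, apply the same argument to the sum of the $\g_\alpha$ with $\alpha>0$ and $\alpha\neq\alpha_i$, and to its opposite. What remains is finite dimensional.
\end{proof}

\begin{corollary}\label{co-estimates}
Let $R\geq1$.

1) There is an $R'$ such that $\Ad_\gamma^{\pm1}$ and $\Ad_u^{\pm1}$ are bounded from $\g(R')$ to $\g(R)$, uniformly and holomorphically in $m\in K$.

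2) There is an $\epsilon>0$ such that, for $|z|<\epsilon$ and all $\lambda\in P_+$, the operator $R^DgR^D$ is of trace class on $\cH_\lambda$ and holomorphic in $m\in K$. Moreover, as $z\to0$, the function $\chi_\lambda/\lambda(h)$ tends uniformly to the highest weight matrix coefficient of $\gamma$.
\end{corollary}

\begin{proof}
For 1), take $R'>CR^C$. For 2), the restriction of $R^DgR^D$ to $V(\lambda)_k$ has trace norm at most
\[
|\lambda(h)|\,(CR^C)^{|\lambda|}\,\big(nCR^{C+1}|z|\big)^k .
\]
The sum over $k$ converges uniformly once $nCR^{C+1}|z|<1$, and this condition does not involve $\lambda$. After division by $\lambda(h)$, only the term $k=0$ survives as $z\to0$.
\end{proof}

\end{document}
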